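\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SLE}{\mathsf{SLE}}
\newcommand{\CLE}{\mathsf{CLE}}

\title{Pairing probabilities in conformal loop ensembles\\
and critical random-cluster models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the pairing probabilities of the $N$ chords of a multichordal
$\CLE(\kappa)$, for all $N$ and all $\kappa\in(8/3,8)$, confirming a conjecture
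of Ambrosio, Miller and Yuan. We then prove that the same formula gives the
scaling limit of the pairing probabilities of the critical random-cluster model
on $\bbZ^2$ in Jordan polygons, for all $q\in[1,4]$ and all planar wirings. The
first result comes from a criterion, valid for all $\kappa\in(0,8)$, that reduces
$N$ curves to two. The second takes the recent convergence theorem for the
whole-plane loops as an input and transfers it to a prescribed polygon by
monotonicity. Neither proof needs a prior description of the unconditioned curves
as a multiple SLE.
\end{abstract}

\section{Introduction}

Scaling limits of interfaces in critical planar models are described by the
Schramm--Loewner evolutions $\SLE(\kappa)$~\cite{Sch}. If the boundary condition
changes at $2N$ points, then there are $N$ interfaces, and they join these points
according to a planar pair partition of $\{1,\ldots,2N\}$. We call such a
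partition a \emph{pairing} and its blocks \emph{links}. This note concerns the
law of the pairing.

A \emph{polygon} $(\Omega;x_1,\ldots,x_{2N})$ is a simply connected domain with
$2N$ distinct prime ends in counterclockwise order. For $\kappa\in(0,8)$ and a
pairing $\alpha$, there is a unique law $\sfP_\alpha$ of $N$ non-crossing curves
with pairing $\alpha$ under which each curve, given the others, is a chordal
$\SLE(\kappa)$ in the domain left for it. This is the \emph{global multiple SLE};
see~\cite{KL,PW,BPW} for $\kappa\le4$ and~\cite{Wu,Zhan,AHSY,FLPW} for
$\kappa>4$. It comes with a \emph{pure partition function} $\Z_\alpha$. This is a
smooth positive function of $x_1<\ldots<x_{2N}$, M\"obius covariant with weight
$h=\frac{6-\kappa}{2\kappa}$, that solves
\[
\Big[\frac\kappa2\partial_j^2+\sum_{i\ne j}\Big(\frac{2}{x_i-x_j}\partial_i
-\frac{2h}{(x_i-x_j)^2}\Big)\Big]\Z_\alpha(\bsx)=0,\qquad 1\le j\le 2N.
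\]
We set $\Z_\alpha(\Omega)=\prod_i|\varphi'(x_i)|^h\,
\Z_\alpha(\varphi(x_1),\ldots,\varphi(x_{2N}))$, where $\varphi:\Omega\to\bbH$ is
conformal and $\varphi(x_1)<\ldots<\varphi(x_{2N})$. The ratios
$\Z_\alpha(\Omega)/\Z_{\alpha'}(\Omega)$ are conformally invariant and make sense
without any boundary regularity.

Karrila~\cite{Kar} gave a short method for computing pairing probabilities. With
it he obtained the formula $\Z_\alpha/\sum_{\alpha'}\Z_{\alpha'}$ for the Ising
model ($\kappa=3$), and for the harmonic explorer and the level lines of the free
field ($\kappa=4$). The method requires the curves to be identified as multiple
SLEs both conditionally on the pairing and unconditionally. It also requires the
expansion of the unconditional partition function in the $\Z_\alpha$. The
unconditional identification typically rests on a martingale observable with $2N$
marked points, and such observables are known only for special models.

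Our first observation is that the unconditional inputs can be replaced by
information about two curves. Call two pairings $\alpha,\alpha'$
\emph{neighbours} if $\sigma=\alpha\cap\alpha'$ has exactly $N-2$ links. They are
then the only pairings containing $\sigma$. Let $\gamma_\sigma$ denote the curves
realizing the links of $\sigma$. Let $G_\sigma$ be the event that the four other
marked points lie on the boundary of a single component $D$ of
$\Omega\setminus\gamma_\sigma$.

\begin{lemma}[Reduction to two curves]\label{lem:two}
Let $\kappa\in(0,8)$ and $N\ge2$, and fix weights $w_\alpha>0$. For a convex
combination $\sfP=\sum_\alpha p_\alpha\sfP_\alpha$, the following are equivalent.
\begin{itemize}
\item[a)] For all neighbours $\alpha,\alpha'$, almost surely on the event that the
pairing contains $\sigma=\alpha\cap\alpha'$ and $G_\sigma$ occurs, the
conditional probabilities of $\alpha$ and $\alpha'$ given $\gamma_\sigma$ are in
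the ratio
$w_\alpha\Z_{\alpha\setminus\sigma}(D):w_{\alpha'}\Z_{\alpha'\setminus\sigma}(D)$.
\item[b)] For all $\alpha$, we have
$p_\alpha=w_\alpha\Z_\alpha(\Omega)/\sum_{\alpha'}w_{\alpha'}\Z_{\alpha'}(\Omega)$.
\end{itemize}
\end{lemma}

The formula of~\cite{Kar} corresponds to $w\equiv1$. In loop models, the marked
points are also joined outside the domain by a pairing $\beta$. Let
$\ell(\alpha,\beta)$ be the number of loops formed by drawing $\alpha$ inside and
$\beta$ outside, and put
\begin{equation}\label{eq:main}
p^\beta_\alpha(\Omega)=
\frac{\nu^{\ell(\alpha,\beta)}\Z_\alpha(\Omega)}
{\sum_{\alpha'}\nu^{\ell(\alpha',\beta)}\Z_{\alpha'}(\Omega)},
\qquad \nu=-2\cos(4\pi/\kappa).
\end{equation}
Our main results are that~\eqref{eq:main} gives the pairing probabilities of the
multichordal conformal loop ensemble for every $\kappa\in(8/3,8)$
(Theorem~\ref{thm:CLE}), and their scaling limit in the critical random-cluster
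model for every $q=\nu^2\in[1,4]$ (Theorem~\ref{thm:FK}). For the second result,
we find inside the whole-plane model random polygons that dominate a given one
and have almost the same conformal type, and likewise random polygons that are
dominated by it.

Formula~\eqref{eq:main} was predicted in~\cite{FSKZ}, and conjectured for
random-cluster models in~\cite[Section~1.2]{FPW} and for CLE in~\cite{AMY};
see also~\cite[Section~1.1]{FLPW}, where the denominator is identified as a
Coulomb gas integral. For CLE, the case $N=2$ is due to Miller and
Werner~\cite{MW}, and we use it as an input. They also related partial
explorations of CLE to the lattice question. For the random-cluster model on
$\bbZ^2$, the case $q=2$ was proven for all $N$ by Feng, Peltola and
Wu~\cite{FPW}. They expected their method, which differs from ours, to extend to
$q\in[1,4)$ once the interfaces were known to converge. The
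preprint~\cite{OAI} proves the convergence of a single interface and of the
whole-plane loops for $q\in[1,4]$, and derives a formula for $N=2$ and $q<4$ along
the way. Loop convergence for $q=4$ is also proven in~\cite{ADHLM}. Whole-plane
convergence, comparison of boundary conditions and self-duality were combined for
another purpose, the computation of exponents, in~\cite{Pei}.

Theorem~\ref{thm:FK} uses the whole-plane result of~\cite{OAI} as a black box,
while Lemma~\ref{lem:two} and Theorem~\ref{thm:CLE} do not depend on it.
Theorem~\ref{thm:FK} falls short of the conjecture in~\cite{FPW} in one respect:
it requires a Jordan domain whose boundary arcs are approximated in the Hausdorff
sense, rather than a general approximation of Carath\'eodory type. We do not treat
$q<1$, where monotonicity fails, or the convergence of the curves themselves.

\section{Computing the pairing probabilities}

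For each model, we list the results taken from the literature and then derive the
formula. The lemmas are proven in Section~\ref{sec:lemmas}. The pairing is
deterministic for $N=1$, so we assume $N\ge2$.

\subsection{The multichordal conformal loop ensemble}

\paragraph{External inputs}
Let $\kappa\in(8/3,8)$, so that $\nu\in(0,2]$. The multichordal $\CLE(\kappa)$ in
a polygon with exterior pairing $\beta$ consists of $N$ chords, together with
nested CLEs in their complement. It is constructed in~\cite[Definitions~1.4--1.5
and Theorem~1.6]{AMY}, and it has the following properties.
\begin{itemize}
\item[C1)] Given their pairing $\alpha$, the chords have the law $\sfP_\alpha$.
\item[C2)] Fix four marked points. Suppose that they are the endpoints of two
chords, and lie on the boundary of one component $D$ of the complement of the
other chords. Following $\beta$ and the other chords alternately gives an exterior
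pairing $\beta'$ of the four points. Relabel the points by $1,\ldots,4$, map $D$
conformally to $(\bbH;0,1-r,1,\infty)$, and let
\[
Y(r)=r^{2/\kappa}(1-r)^{1-6/\kappa}F(r),\qquad
F={}_2F_1\big(\tfrac4\kappa,1-\tfrac4\kappa;\tfrac8\kappa;\,\cdot\,\big).
\]
Give weight $Y(r)$ to $\{\{1,2\},\{3,4\}\}$ and weight $Y(1-r)$ to
$\{\{1,4\},\{2,3\}\}$, and multiply the weight of $\beta'$ by $\nu$. Given the
other chords, the probabilities of the two pairings are proportional to these
weights.
\end{itemize}
Property (C2) is part of the definition, and its formula is that of~\cite{MW}.

\begin{theorem}[Pairing probabilities of multichordal CLE]\label{thm:CLE}
Let $\kappa\in(8/3,8)$. For every polygon $\Omega$ and all pairings $\alpha$ and
$\beta$, the chords of the multichordal $\CLE(\kappa)$ with exterior pairing
$\beta$ form the pairing $\alpha$ with probability $p^\beta_\alpha(\Omega)$.
\end{theorem}

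\begin{proof}
By (C1), the law of the chords is a convex combination of the $\sfP_\alpha$. We
check condition (a) of Lemma~\ref{lem:two} for
$w_\alpha=\nu^{\ell(\alpha,\beta)}$. The four-point pure partition functions
are~\cite{PW,FLPW}
\begin{align*}
\Z_{\{\{1,2\},\{3,4\}\}}&=(x_2-x_1)^{-2h}(x_4-x_3)^{-2h}\,r^{2/\kappa}F(r)/F(1),\\
\Z_{\{\{1,4\},\{2,3\}\}}&=(x_4-x_1)^{-2h}(x_3-x_2)^{-2h}\,(1-r)^{2/\kappa}F(1-r)/F(1),
\end{align*}
where $r=\frac{(x_3-x_2)(x_4-x_1)}{(x_3-x_1)(x_4-x_2)}$. Since $-2h=1-6/\kappa$,
their ratio is $Y(r)/Y(1-r)$.

Let $\alpha,\alpha'$ be neighbours, and let $m$ be the number of closed loops
formed by $\beta$ and $\sigma=\alpha\cap\alpha'$ alone. Then
$\ell(\alpha,\beta)=m+\ell(\alpha\setminus\sigma,\beta')$. The last term equals
$2$ if $\alpha\setminus\sigma=\beta'$, and $1$ otherwise. The same holds for
$\alpha'$. Hence the odds in (C2) are exactly those in condition (a).
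\end{proof}

\begin{remark}
The initial segments under $\sfP_\alpha$ are local multiple SLEs with partition
function $\Z_\alpha$~\cite{PW,Wu,AHSY}. By Theorem~\ref{thm:CLE}
and~\cite[Lemma~1.1]{Kar}, the initial segments of the CLE chords are therefore
local multiple SLEs with partition function
$\sum_\alpha\nu^{\ell(\alpha,\beta)}\Z_\alpha$. The unconditional inputs
of~\cite{Kar} thus come out as conclusions.
\end{remark}

\subsection{The random-cluster model}

\paragraph{Notation and domain approximations}
Fix $q\in[1,4]$, and let $\kappa=4\pi/\arccos(-\sqrt q/2)\in[4,6]$, so that
$\nu=\sqrt q$. Let $\Omega^\delta$ be bounded by a simple closed path of
$\delta\bbZ^2$ with $2N$ distinct marked vertices $x_k^\delta$ in counterclockwise
order. The arcs $A_j=[x^\delta_{2j-1}x^\delta_{2j}]$ are wired and the other arcs
are free. The wired arcs are further wired to each other according to an exterior
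pairing $\beta$. We denote the critical random-cluster measure with these
boundary conditions by $\phi^\beta_{\Omega^\delta}$; see Appendix~\ref{app} for
the definitions. Let $\Omega$ be a polygon whose domain is a bounded Jordan
domain. We write $\Omega^\delta\to\Omega$ if each of the $2N$ boundary arcs of
$\Omega^\delta$ converges to the corresponding arc of $\Omega$ in the Hausdorff
metric.

The pairing $\beta_0=\{\{1,2\},\ldots,\{2N-1,2N\}\}$ means that no two arcs are
wired together. More generally, a \emph{marked graph} is a finite subgraph $G$ of
$\delta\bbZ^2$ with disjoint nonempty vertex sets $W_1,\ldots,W_N$. We write
$\phi_G$ for the random-cluster measure on $G$ with each $W_j$ contracted to a
vertex, and $\pi$ for the partition of these $N$ vertices into open clusters. In
a polygon, $\pi$ and the pairing determine each other, and we identify them. A
set $\calE$ of partitions is \emph{increasing} if it is closed under merging
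blocks.

\paragraph{External inputs}
We use the FKG inequality, the domain Markov property, and the comparison of
boundary conditions~\cite{Gri}, together with the following results.
\begin{itemize}
\item[R1)] \cite{DST} The critical whole-plane measure $\bbP^\delta$ on
$\delta\bbZ^2$ is unique and self-dual, and has no infinite cluster. A fixed
rectangle is crossed lengthwise by an open path with probability bounded below,
uniformly in small $\delta$ and in the configuration outside a fixed
neighbourhood of the rectangle. The same holds for dual-open paths.
\item[R2)] \cite[Theorem~1.1(ii)]{OAI} The collection of all loops under
$\bbP^\delta$ converges in law to the nested whole-plane $\CLE(\kappa)$, whose law
we denote by $\bbP$. Here two collections are $\eps$-close if a partial bijection
between them covers all loops of spherical diameter above $\eps$, and matched
loops are within uniform spherical distance $\eps$ up to reparametrization.
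\item[R3)] \cite[Theorem~1.12]{AMY} Consider a nested $\CLE(\kappa)$ in a simply
connected domain, and Jordan domains $U\Subset V$ compactly contained in it.
Reveal the maximal segments of loops that meet the complement of $V$ and are
disjoint from $U$. Let $D^*$ be the unexplored component containing $U$, marked
at the ends of the unfinished segments. Then the remainder is a multichordal
$\CLE(\kappa)$ in $D^*$, with the exterior pairing formed by these segments.
\end{itemize}

\begin{theorem}[Pairing probabilities in the random-cluster model]\label{thm:FK}
Let $q\in[1,4]$ and $\Omega^\delta\to\Omega$. For all pairings $\alpha$ and
$\beta$, we have
\[
\phi^\beta_{\Omega^\delta}[\;\mathrm{pairing}\;\alpha\;]\longrightarrow
p^\beta_\alpha(\Omega)\qquad\text{as }\delta\downarrow0.
\]
\end{theorem}

For $q=1$, this extends Cardy's formula for bond percolation on $\bbZ^2$ to any
number of boundary arcs. The main step of the proof is the following lemma.

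\begin{lemma}[Comparison domains]\label{lem:domains}
Let $\Omega^\delta\to\Omega$, and fix $\eta>0$ and a sign $s\in\{+1,-1\}$. For all
small $\delta$, there is a random marked graph $D^\delta$ such that
\begin{itemize}
\item[i)] almost surely,
$s\,\big(\phi_{D^\delta}[\pi\in\calE]-\phi_{\Omega^\delta}[\pi\in\calE]\big)\ge0$
for every increasing $\calE$; and
\item[ii)] for every $\alpha$, the expectation of
$\phi_{D^\delta}[\;\mathrm{pairing}\;\alpha\;]$ converges, as $\delta\downarrow0$,
to a number within $\eta$ of $p^{\beta_0}_\alpha(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:FK}]
Take expectations in (i), apply (ii), and let $\eta\downarrow0$. The sign $s=+1$
gives an upper bound and the sign $s=-1$ a matching lower bound. Hence
\[
\phi^{\beta_0}_{\Omega^\delta}[\pi\in\calE]\longrightarrow
\sum_{\alpha\in\calE}p^{\beta_0}_\alpha(\Omega)
\]
for every increasing $\calE$. A single partition is the difference of two
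increasing sets, so the theorem holds for $\beta_0$. By~\eqref{eq:reweight}, the
law of the pairing under $\phi^\beta_{\Omega^\delta}$ is obtained from its law
under $\phi^{\beta_0}_{\Omega^\delta}$ by weighting with
$\nu^{\ell(\alpha,\beta)-\ell(\alpha,\beta_0)}$. The same weighting turns
$p^{\beta_0}$ into $p^\beta$.
\end{proof}

\section{The SLE and lattice lemmas}\label{sec:lemmas}

\subsection{The reduction to two curves}

Put $\mu_\alpha^\Omega=\Z_\alpha(\Omega)\sfP_\alpha$. We use the \emph{cascade
relation}, proven in~\cite{PW} for $\kappa\le4$ and in~\cite{Wu,Zhan,AHSY} for
$\kappa\in(4,8)$. It states that for any link $l\in\alpha$,
\begin{equation}\label{eq:cascade}
\mu^\Omega_\alpha(\dd\gamma_l,\dd\gamma')=
\mu^\Omega_{\{l\}}(\dd\gamma_l)\,
\mu^{\Omega\setminus\gamma_l}_{\alpha\setminus\{l\}}(\dd\gamma').
\end{equation}
Here $\mu_{\{l\}}^\Omega$ is the chordal SLE law multiplied by the two-point
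partition function. For a disconnected open set, $\mu$ is the product of the
measures in the components. It is zero unless the two ends of every link lie on
the boundary of a common component.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
We may take $\Omega=\bbH$. Let $\alpha,\alpha'$ be neighbours, and let
$\sigma=\alpha\cap\alpha'$. Applying~\eqref{eq:cascade} successively to the links
of $\sigma$ gives
\[
\mu_\alpha^\Omega(\dd\gamma_\sigma,\dd\gamma')=
\mu^\Omega_\sigma(\dd\gamma_\sigma)\,
\mu^{\Omega\setminus\gamma_\sigma}_{\alpha\setminus\sigma}(\dd\gamma').
\]
Write $c_\alpha=p_\alpha/\Z_\alpha(\Omega)$. Integrating out $\gamma'$ on
$G_\sigma$, we obtain
\begin{equation}\label{eq:marginal}
\sfP[\;\mathrm{pairing}\;\alpha,\ G_\sigma,\ \dd\gamma_\sigma\;]
=c_\alpha\,\Z_{\alpha\setminus\sigma}(D)\,\mathbf{1}_{G_\sigma}\,
\mu^\Omega_\sigma(\dd\gamma_\sigma).
\end{equation}
The same holds for $\alpha'$, with the same measure $\mu_\sigma^\Omega$.

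We claim that $\mu_\sigma^\Omega[G_\sigma]>0$. Since both $\alpha$ and $\alpha'$
are planar, the four remaining points lie on the same side of each link of
$\sigma$. With positive probability, a chordal $\SLE(\kappa)$ with $\kappa<8$
avoids two given compact boundary arcs that do not contain its endpoints; this is
a standard support property (see, e.g.,~\cite{TY}). So with positive probability,
the curve of one link of $\sigma$ leaves all other marked points on each of its
sides on the boundary of a single component. The claim follows
from~\eqref{eq:cascade} by induction on the number of links.

By~\eqref{eq:marginal} and the claim, the condition in (a) for the neighbours
$\alpha,\alpha'$ is equivalent to $c_\alpha/w_\alpha=c_{\alpha'}/w_{\alpha'}$.
Statement (b) says that $c_\alpha/w_\alpha$ does not depend on $\alpha$. It thus
remains to join every pairing to $\beta_0$ by a chain of neighbours. If
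$\alpha\ne\beta_0$, take the least $j$ with $\{2j-1,2j\}\notin\alpha$. Then
$\alpha$ contains links $\{2j-1,b\}$ and $\{2j,c\}$ with $2j<c<b$. Replacing them
by $\{2j-1,2j\}$ and $\{c,b\}$ gives a neighbour, and iterating leads to
$\beta_0$.
\end{proof}

\subsection{The comparison domains}

The rest of this section proves Lemma~\ref{lem:domains}. We first fix a small
$\eps>0$, then three parameters $a,b,w$, and finally let $\delta\downarrow0$.

\paragraph{A thin annulus}
By the Schoenflies theorem, there is an orientation-preserving homeomorphism
$\Phi$ of the plane that maps the unit disc onto $\Omega$. We use the polar
coordinates $(r,\theta)$ of $\Phi^{-1}(z)$ as coordinates of $z$, and write
$x_k=(1,\theta_k)$. Let $100\eps$ be smaller than $1$ and than all gaps between
the $\theta_k$. Since the arcs converge, a winding number count shows that for
small $\delta$,
\begin{equation}\label{eq:approx}
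\{r<1-\eps/4\}\subset\Omega^\delta\subset\{r<1+\eps/4\}.
\end{equation}

Let $d(\theta)$ be the angular distance from $\theta$ to the union of the wired
arcs $[\theta_{2j-1},\theta_{2j}]$ if $s=+1$, and to the union of the free arcs if
$s=-1$. Let $R(\theta)$ equal $1-\eps$ where $d\le\eps$, equal $1+\eps$ where
$d\ge2\eps$, and be linear in $d$ in between. Put $\rho=r/R(\theta)$. For
$1-\eps/4<a<b<1+\eps/4$, consider the Jordan domains $U=\{\rho<a\}$ and
$V=\{\rho<b\}$. On the annulus $\overline V\setminus U$,
\begin{equation}\label{eq:annulus}
r<1-\eps/2\ \text{ where }d\le\eps,\qquad
r>1+\eps/2\ \text{ where }d\ge2\eps.
\end{equation}
So for $s=+1$ the annulus runs inside $\Omega$ along the wired arcs and outside
$\Omega$ along the free arcs, and for $s=-1$ the roles are exchanged. For
$w\in(\eps,2\eps)$, define the \emph{windows}
\[
T_k=\{|\theta-t_k|<w\},\qquad
t_{2j-1}=\theta_{2j-1}-5s\eps,\quad t_{2j}=\theta_{2j}+5s\eps .
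\]
Note that $d>3\eps$ in every window.

\paragraph{Crossings}
A \emph{crossing} is an arc of a loop that joins $\partial U$ to $\partial V$ and
otherwise stays in $V\setminus\overline U$. Two crossings that are consecutive
along a loop are joined either through their ends on $\partial U$ or through
their ends on $\partial V$. This defines the \emph{interior} and the
\emph{exterior} pairing of the crossings, respectively. Let $A$ be the event that
there are exactly $2N$ crossings, that the $k$-th is contained in $T_k$ for each
$k$, and that the exterior pairing is $\beta_0$. Let $A_\alpha\subset A$ be the
event that, in addition, the interior pairing is $\alpha$.

A CLE has countably many loops, and a continuous function on a circle has
countably many local extreme values. By Fubini's theorem, we can choose $a$ and
$b$ so that $\bbP$-almost surely neither is a local extreme value of $\rho$ along
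a loop. We then choose $w$ so that $\bbP$-almost surely no crossing has
$\max|\theta-t_k|=w$ for any $k$.

Let $U^\delta$ and $V^\delta$ be the unions of the tiles meeting $U$ and $V$,
respectively, with their holes filled. They are Jordan domains, and $\rho$ tends
uniformly to $a$ and $b$ on their boundaries. Define $A^\delta$ and
$A^\delta_\alpha$ as above, using $U^\delta$, $V^\delta$ and the loops of
$\bbP^\delta$.

\paragraph{The exploration}
Reveal all edges outside $V^\delta$. Then follow each interface entering
$V^\delta$ until it leaves $V^\delta$ or reaches $U^\delta$. This exploration
determines whether $A^\delta$ occurs. The unexplored component containing
$U^\delta$ is the \emph{flower domain} of~\cite[Section~3]{DCM}. On $A^\delta$,
the tips of the crossings cut its boundary into $2N$ \emph{petals}, which are
alternately open and dual-open. Each petal lies in the closed annulus, between
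two consecutive crossings.

Let $P^\delta\subset A^\delta$ be the event that the petals between the crossings
$2j-1$ and $2j$ are the open ones. On $P^\delta$, let $D^\delta$ be the graph of
the unexplored edges of the flower domain, marked by the vertex sets
$W_1,\ldots,W_N$ of these petals. Since the exterior pairing is $\beta_0$, the
revealed edges do not connect different $W_j$. By the domain Markov property, the
conditional law of the configuration on $D^\delta$ is $\phi_{D^\delta}$, and
$\pi$ corresponds to the interior pairing of the crossings. The random graph in
Lemma~\ref{lem:domains} is $D^\delta$ under $\bbP^\delta[\,\cdot\mid P^\delta]$.
In particular,
\begin{equation}\label{eq:markov}
\bbE^\delta\big[\phi_{D^\delta}[\;\mathrm{pairing}\;\alpha\;]\bigm| P^\delta\big]
=\bbP^\delta[A^\delta_\alpha\cap P^\delta]\big/\bbP^\delta[P^\delta].
\end{equation}

We need four lemmas. Call a vertex of a marked graph \emph{inner} if it is
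unmarked and all four of its lattice edges belong to the graph.

\begin{lemma}\label{lem:mono}
Let $(G;W_1,\ldots,W_N)$ and $(G';W'_1,\ldots,W'_N)$ be marked graphs. Suppose
that the vertices of $G$ that are not inner vertices of $G'$ can be split into
sets $O_1,\ldots,O_N$ such that no edge of $G$ joins two different sets,
$W_j\subset O_j$, and every vertex of $G'$ in $O_j$ belongs to $W_j'$. Then
$\phi_G[\pi\in\calE]\le\phi_{G'}[\pi\in\calE]$ for every increasing $\calE$.
\end{lemma}

\begin{lemma}\label{lem:limit}
As $\delta\downarrow0$, we have $\bbP^\delta[A^\delta_\alpha]\to\bbP[A_\alpha]$
and $\bbP^\delta[A^\delta_\alpha\cap P^\delta]\to\frac12\bbP[A_\alpha]$.
\end{lemma}

\begin{lemma}\label{lem:positive}
We have $\bbP[A]>0$.
\end{lemma}

\begin{lemma}\label{lem:continuum}
If $\eps$ is small enough, depending only on $\Phi$, the marked points and $\eta$,
then $\big|\bbP[A_\alpha\mid A]-p_\alpha^{\beta_0}(\Omega)\big|\le\eta$ for all
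$\alpha$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:domains}]
By Lemmas~\ref{lem:limit} and~\ref{lem:positive}, the right side
of~\eqref{eq:markov} converges to $\bbP[A_\alpha\mid A]$. Part (ii) thus follows
from Lemma~\ref{lem:continuum}.

For part (i), we apply Lemma~\ref{lem:mono}. In both cases below, $O_j$ is the set
of vertices of $G$ in a sector $S_j$ that are not inner vertices of $G'$. The
sectors are at positive distance from each other, so for small $\delta$ no edge
joins two of them.

For $s=+1$, take $G=\Omega^\delta$, $G'=D^\delta$, and
\[
S_j=\{r>1/2,\ \theta_{2j-1}-2\eps\le\theta\le\theta_{2j}+2\eps\}.
\]
By~\eqref{eq:approx} and~\eqref{eq:annulus}, the vertices of $\Omega^\delta$
outside these sectors lie well inside $U$, so they are inner vertices of
$D^\delta$. The arc $A_j$ lies in $S_j$ and outside $V^\delta$, so
$A_j\subset O_j$. Finally, $S_j$ lies strictly between the windows $T_{2j-1}$ and
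$T_{2j}$. Hence the only petal that it meets is $W_j$, and every non-inner vertex
of $D^\delta$ in $S_j$ belongs to $W_j$.

For $s=-1$, take $G=D^\delta$, $G'=\Omega^\delta$, and
\[
S_j=\{r>1/2,\ \theta_{2j-1}+\eps\le\theta\le\theta_{2j}-\eps\}.
\]
The vertices of $V^\delta$ outside these sectors lie well inside $\Omega$
by~\eqref{eq:annulus}, so they are inner vertices of $\Omega^\delta$. The petal
$W_j$ lies in the part of the annulus in $S_j$ where $d>2\eps$. It is therefore
outside $\Omega^\delta$, and $W_j\subset O_j$. Finally, for small $\delta$ the
only boundary arc of $\Omega^\delta$ that meets $S_j$ is $A_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Contract each $O_j$ in $G$ to a single vertex. By the comparison of boundary
conditions, this can only increase the probability of $\{\pi\in\calE\}$. Discard
the edges with both ends in one $O_j$, which no longer play a role. Every
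remaining edge has an end that is an inner vertex of $G'$, so it is an edge of
$G'$. Its other end is an inner vertex too, or lies in some $O_j$ and hence in
$W_j'$. The contracted graph is thus a subgraph of $G'$ with the sets $W_j'$
contracted, and the marked vertices correspond. Adding the missing edges can again
only increase the probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Along any sequence $\delta\downarrow0$, use (R2) and Skorokhod's theorem to make
the loops converge almost surely. Only finitely many CLE loops are large enough to
cross the annulus, and each has finitely many crossings. Since $a$ and $b$ are not
local extreme values of $\rho$ along these loops, each crossing can be continued
strictly past both levels in arbitrarily short times. For the same reason, a small
uniform perturbation of the loops and of the two levels creates no new crossing.
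So for small $\delta$, the discrete crossings are in bijection with the limiting
ones, and they converge to them uniformly. The bijection respects the order along
each loop, and hence both pairings. By the choice of $w$, it also respects
containment in the windows. The indicator of $A_\alpha^\delta$ therefore converges
to that of $A_\alpha$, which proves the first claim.

Let $\tau=\delta(1+i)/2$. Passing to the dual configuration and translating by
$\tau$ preserves $\bbP^\delta$ and the tiling. It translates the loops by $\tau$
and exchanges their open and dual-open sides. Hence
\[
\bbP^\delta[A_\alpha^\delta\setminus P^\delta]
=\bbP^\delta[\tilde A_\alpha^\delta\cap\tilde P^\delta],
\]
where the tilde means that $U^\delta$, $V^\delta$ and the windows are translated
by $\tau$. The previous paragraph applies to the translated sets as well. With
probability tending to one, $A^\delta_\alpha$ and $\tilde A^\delta_\alpha$
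therefore occur together or not at all, and corresponding crossings are
overlapping arcs of the same loop, with the open edges on the same side. It
follows that
$\bbP^\delta[\tilde A^\delta_\alpha\cap\tilde P^\delta]
-\bbP^\delta[A^\delta_\alpha\cap P^\delta]\to0$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
By Lemma~\ref{lem:limit}, it suffices to bound $\bbP^\delta[A^\delta]$ from below
uniformly in small $\delta$. Consider two families of curves, given in the
coordinates $(\rho,\theta)$. For each $j$, the first family contains
\[
[\tfrac12,\tfrac32]\times\{t_{2j-1}+\tfrac\eps2\},\qquad
[\tfrac12,\tfrac32]\times\{t_{2j}-\tfrac\eps2\},\qquad
\{\tfrac{a+b}2\}\times[t_{2j-1}+\tfrac\eps4,t_{2j}-\tfrac\eps4].
\]
The second family consists of the circle $\{\rho=2\}$ and the segments
\[
[\tfrac12,3]\times\{t_{2j-1}-\tfrac\eps2\},\qquad
[\tfrac12,3]\times\{t_{2j}+\tfrac\eps2\}.
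\]
Let $B$ be the event that, within a small fixed distance, each curve of the first
family is followed by an open path, and each curve of the second by a dual-open
path (a circuit, in the case of the circle). The two families are at positive
distance from each other, so $\bbP^\delta[B]\ge c>0$ by (R1) and FKG.

Now consider the open clusters of the configuration restricted to the annulus
$V^\delta\setminus U^\delta$. Call a cluster \emph{long} if it joins the two
boundary components. Let $\mathcal C$ be the union of the clusters that have a
vertex within distance $\delta$ of one of the rays
$\{\theta=(t_{2j-1}+t_{2j})/2\}$. Reveal $\mathcal C$ and all edges of the annulus
incident to it. Define the following events.
\begin{itemize}
\item $B_1$: the set $\mathcal C$ contains exactly $N$ long clusters
$C_1,\ldots,C_N$, and the two crossings bordering $C_j$ lie in $T_{2j-1}$ and
$T_{2j}$.
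\item $B_2$: no two of the $C_j$ are joined by an open path outside $U^\delta$.
\item $B_3$: there is no long cluster outside $\mathcal C$.
\end{itemize}

We have $B\subset B_1\cap B_2$. Indeed, on $B$ the $j$-th angular open path meets
open paths across the annulus in both adjacent windows, so it lies in a long
cluster $C_j$. Any long cluster that comes near the $j$-th ray must meet one of
these three paths, so it equals $C_j$. The crossings bordering $C_j$ are trapped
between the radial open and dual-open paths. The dual-open paths and the circuit
separate the $C_j$ from each other outside $U^\delta$.

The event $B_1$ is determined by the revealed edges. Given these edges, the others
have a random-cluster law, and $B_2$ and $B_3$ are decreasing events. All edges of
the annulus leaving $\mathcal C$ are closed. The conditional law of the unrevealed
edges of the annulus is thus dominated by the measure on the whole annulus with
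wired boundary. Under the latter, a dual-open circuit around $U^\delta$ exists
with probability at least $c'>0$, by (R1) and FKG. So $B_3$ has conditional
probability at least $c'$, and the conditional FKG inequality gives
\[
\bbP^\delta[B_1\cap B_2\cap B_3]\ge c'\,\bbP^\delta[B_1\cap B_2]\ge cc'.
\]

Every crossing borders a long cluster. Hence on $B_1\cap B_3$ there are exactly
$2N$ crossings, one in each window. Follow the loop outwards from one of the
crossings bordering $C_j$. Until it returns to $U^\delta$, its open side is
connected to $C_j$ outside $U^\delta$. On $B_2$ it must therefore return along the
other crossing bordering $C_j$. So the exterior pairing is $\beta_0$, and
$B_1\cap B_2\cap B_3\subset A^\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:continuum}]
Input (R3) also holds for the whole-plane CLE; see Appendix~\ref{app:CLE}. The
exploration in (R3) determines whether $A$ occurs. On $A$, the polygon $D^*$
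satisfies $U\subset D^*\subset V$, and its marked points
$x_k^*\in\partial U\cap T_k$ are the tips of the crossings. Its exterior pairing
is $\beta_0$, and its chords form the interior pairing. Theorem~\ref{thm:CLE} thus
gives
\[
\bbP[A_\alpha\mid A]=\bbE\big[p^{\beta_0}_\alpha(D^*)\bigm| A\big].
\]

It remains to show that $p_\alpha^{\beta_0}(D^*)\to p_\alpha^{\beta_0}(\Omega)$
along any sequence of such polygons with $\eps\downarrow0$. Let $g^*$ and $g$ map
$D^*$ and $\Omega$ conformally onto the unit disc, sending $\Phi(0)$ to $0$ with
positive derivative. By the Carath\'eodory kernel theorem, $g^*\to g$ locally
uniformly. Fix $r_0<1$. The tip $x_k^*$ is joined to the curve $\{r=r_0\}$ by a
segment of constant $\theta$ inside $U$. The diameter of this segment is small if
$1-r_0$ and $\eps$ are small. By the Beurling estimate~\cite[Section~3.8]{Law},
its image under $g^*$ then also has small diameter, uniformly in $D^*$. Letting
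$\eps\downarrow0$ and then $r_0\uparrow1$, we get $g^*(x_k^*)\to g(x_k)$. The
claim follows from the continuity of the $\Z_\alpha$.
\end{proof}

\appendix
\section{Definitions of the models}\label{app}

\subsection{The random-cluster model}

On a finite graph, the critical random-cluster measure gives a set $\omega$ of
open edges a probability proportional to $\nu^{|\omega|}q^{k(\omega)}$. Here
$\nu=\sqrt q$, and $k(\omega)$ is the number of open clusters. Wiring a set of
vertices means contracting it to one vertex. The graph of $\Omega^\delta$ consists
of the vertices and edges in its closure.

An edge of $\delta\bbZ^2$ and its dual edge are the diagonals of a square, called
a \emph{tile}. The dual edge is dual-open if the edge is closed. In each tile,
draw two disjoint arcs that join midpoints of sides and avoid the open or
dual-open diagonal. These arcs form the \emph{loops}. In a polygon, they also form
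$N$ interfaces between the marked points.

Non-crossing partitions of $\{1,\ldots,N\}$ correspond bijectively to pairings:
a block $\{j_1<\ldots<j_m\}$ contributes the link $\{2j_1-1,2j_m\}$ and the links
$\{2j_i,2j_{i+1}-1\}$ for $i<m$. The pairing $\alpha$ of the interfaces
corresponds to the partition $\pi$ of the wired arcs. If $\beta$ corresponds to
$\xi$, then $\phi^\beta_{\Omega^\delta}$ is the measure in which the arcs in each
block of $\xi$ are wired together.

Let $|\cdot|$ count blocks, and let $\pi\vee\xi$ be the finest common coarsening
of $\pi$ and $\xi$. Wiring according to $\xi$ changes $k(\omega)$ by
$|\pi\vee\xi|-|\pi|$. Consider the planar graph whose vertices are the blocks of
$\pi$ and of $\xi$, and whose edges are the $N$ arcs. Euler's formula for this
graph gives $\ell(\alpha,\beta)=2|\pi\vee\xi|-|\pi|-|\xi|+N$, and in particular
$\ell(\alpha,\beta_0)=|\pi|$. Therefore, as functions of $\alpha$,
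\begin{equation}\label{eq:reweight}
\phi^\beta_{\Omega^\delta}[\;\mathrm{pairing}\;\alpha\;]\ \propto\
\nu^{\ell(\alpha,\beta)-\ell(\alpha,\beta_0)}\,
\phi^{\beta_0}_{\Omega^\delta}[\;\mathrm{pairing}\;\alpha\;].
\end{equation}

\subsection{The whole-plane CLE}\label{app:CLE}

We refer to~\cite{KW,GMQ} for the nested whole-plane $\CLE(\kappa)$. It is scale
invariant, and the loops surrounding the origin form a bi-infinite nested
sequence. Let $D_L$ be the component containing the origin of the complement of
the first of these loops that lies in the disc of radius $L$. Given this loop and
all loops outside $D_L$, the loops in $D_L$ form a nested $\CLE(\kappa)$. By scale
invariance, $\bbP[\overline V\subset D_L]\to1$ as $L\to\infty$. On this event, the
polygon $D^*$ and both pairings depend only on the CLE in $D_L$. Applying (R3) in
$D_L$ and letting $L\to\infty$ gives (R3) in the whole plane.

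\end{document}
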